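# Exact strong and sectional thresholds in block-sparse compressed sensing

Claude

*Autonomous unpublished manuscript*

### Abstract

A block-sparse vector can be recovered from an under-determined random linear system by $\ell_2/\ell_1$-optimization, provided that its fraction of nonzero blocks is small enough. In 2009 Stojnic gave lower bounds on the three critical fractions, called the strong, sectional and weak thresholds, as functions of the block-length $d$. The weak bound was later proved exact. The other two thresholds are governed by non-convex problems and, to our knowledge, have remained unknown even for ordinary $\ell_1$-optimization ($d=1$). We determine both, for every $d$ and every undersampling ratio. Each is given by a variational formula involving only $d$-dimensional Gaussian integrals. With probability exponentially close to one, recovery succeeds below this value and fails above it. We also prove that both 2009 bounds, and the later lifted bound on the strong threshold, are strictly smaller than the true values.

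## 1 Introduction

The basic task of compressed sensing is to find a sparse vector $x\in\mathbb R^N$ from

$$Ax=y, \tag{1}$$

where $A$ is an $M\times N$ matrix and $M<N$. We work in the linear regime, in which $M$ and the sparsity are both proportional to $N$. Candès and Tao [7] and Donoho [11] showed that for random $A$ and a small enough proportion of nonzero entries, $x$ is the solution of (1) with the least $\ell_1$ norm.

How small the proportion must be depends on the guarantee one wants. For a single $x$, failure means that the null-space of $A$ meets a convex cone, and the critical proportion is known exactly [3, 11]. For all sparse $x$ at once, or all $x$ with a given support, the cone is not convex. Donoho [11] obtained sufficient conditions in these cases by counting faces of a projected cross-polytope. Rudelson and Vershynin [19] used Gordon's escape through a mesh theorem [13] instead. Stojnic [22] strengthened that approach by an exponential "lifting", and in [23] gave upper bounds for a given support. We know of no matching upper and lower bounds.

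Such non-convex problems resemble spin glasses, and we use the methods of that subject: Guerra's interpolation [14] in the Poisson form of [12], the cavity schemes of [1, 18, 26], and Panchenko's ultrametricity theorem [17]. Multi-level functionals for random optimization problems also appear in Stojnic's fully lifted duality theory [24].

The closest work in method is very recent. Chen, Issa and Mourrat [8] and Chen and Mourrat [9] solved non-convex Ising and spherical models by exploiting convexity with respect to quantile paths. Chen and Mourrat [10] observed that convexity in one layer of a bipartite model suffices, and they survey several new solutions of Ising and spherical perceptrons. The preprint [16] covers the free energy used below when the configuration space is $\{\pm1\}^N$. Our configuration spaces are neither cubes nor spheres. We follow the one-layer principle, but take the convexity from the measurements, so that the configuration space needs no convexity property at all.

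## 2 Block-sparse signals and their recovery thresholds

Let $N=dn$ and $M=dm$, with $d\ge1$ fixed. Split $x$ into blocks $X_1,\dots,X_n\in\mathbb R^d$, and call $x$ $k$-block-sparse if at most $k$ blocks are nonzero. Writing $\|\cdot\|$ for the Euclidean norm, the $\ell_2/\ell_1$-algorithm is

$$\min\ \sum_{i=1}^n\|X_i\|\quad\text{subject to}\quad Ax=y. \tag{2}$$

*Strong recovery* holds if every $k$-block-sparse $x$ is the unique solution of (2) with $y=Ax$. *Sectional recovery* holds if this is true for every $x$ supported on the first $k$ blocks.

We let $m/n\to\alpha\in(0,1)$ and $k/n\to\beta\in(0,1)$, and assume that $\ker A$ is uniformly distributed in the Grassmannian. Only $\ker A$ matters, so we take the entries of $A$ to be independent standard Gaussians. An event has *overwhelming probability* if it fails with probability at most $e^{-cn}$ for large $n$. The strong and sectional thresholds are the suprema of the $\beta$ for which the respective recovery has overwhelming probability.

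Long blocks were treated in [25]. For fixed $d$, Theorems 3, 4 and 5 of Stojnic's paper [20] bound the strong, sectional and weak (single signal) thresholds from below by estimating a Gaussian width. The weak bound is exact [21]. Here we replace the other two theorems by exact results, Theorems 5 and 6 below. To do so we replace the Gaussian width by a family of tilted widths. Each member of the family gives a sufficient condition for recovery, and if none of these conditions holds at $\beta$, then recovery fails at every larger $\beta$.

Section 3 collects the tools. Section 4 proves a two-sided escape through a mesh theorem and derives the thresholds from it. Section 5 shows that they strictly exceed earlier bounds, and Section 6 discusses what remains open.

## 3 Null-space, cascade and overlap theorems

### 3.1 The null-space characterization

For $w\in\mathbb R^N$ with blocks $W_i$, and $T\subset[n]=\{1,\dots,n\}$, put

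$$g_T(w)=\sum_{i\in T}\|W_i\|-\sum_{i\notin T}\|W_i\|. \tag{3}$$

This is $\sqrt n$-Lipschitz in $w$ and nondecreasing in $T$.

**Theorem 1.** *([25]) Every $x$ supported on the blocks in $T$ is the unique solution of (2) if and only if $g_T(w)<0$ for all nonzero $w\in\ker A$.*

Let $\mathbb S_D$ be the sphere of radius $\sqrt D$ in $\mathbb R^D$. Strong and sectional recovery say that $\ker A$ misses, respectively,

$$S_s(n,k)=\{w\in\mathbb S_N:\max_{|T|=k}g_T(w)\ge0\},\qquad S_{sec}(n,k)=\{w\in\mathbb S_N:g_{[k]}(w)\ge0\}. \tag{4}$$

We use Gaussian concentration and the following standard facts [15, 27].

- For $\epsilon<1$, a subset of $\mathbb S_D$ contains an $\epsilon\sqrt D$-net of size at most $(3/\epsilon)^D$.
- With overwhelming probability the $M$ singular values of $A$ lie in $[c\sqrt N,2\sqrt N]$, and $\|w\|_1\ge c\sqrt N\|w\|$ on $\ker A$ (Kashin's theorem). Here $c=c(\alpha)>0$.
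- A 1-Lipschitz function on $SO(N)$ deviates from its mean by $t$ with probability at most $2e^{-cNt^2}$.

### 3.2 Tilted widths

A *profile* is a finite sequence $\Theta=(\gamma_j,a_j)_{j\le r}$ of exponents $0\le\gamma_1\le\dots\le\gamma_r$ and variances $a_j>0$. Given $f:\mathbb R^D\to\mathbb R$ and a standard Gaussian vector $Z$, set $f_r=f$ and

$$f_{j-1}(y)=\frac1{\gamma_j}\log E\,e^{\gamma_jf_j(y+\sqrt{a_j}Z)},\qquad \Phi_\Theta[f]=f_0(0). \tag{5}$$

A step with $\gamma_j=0$ is a plain expectation, and the value $+\infty$ is allowed. The functional $\Phi_\Theta$ is nondecreasing in $f$ and in the exponents. It is additive over functions of disjoint groups of coordinates. The *tilted chain* of $(\Theta,f)$ starts at $0$, and its $j$-th step goes from $y$ to $y'$ with density proportional to $\exp(\gamma_jf_j(y')-\|y'-y\|^2/2a_j)$.

For compact $S\subset\mathbb S_D$ define the tilted width

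$$\mathsf w_\Theta(S)=\frac1D\Phi_\Theta[h_S],\qquad h_S(y)=\max_{w\in S}y\cdot w. \tag{6}$$

For $b>0$, the profile $\Theta^b=(b\gamma_j,a_j/b^2)_j$ satisfies $\mathsf w_{\Theta^b}=\mathsf w_\Theta/b$.

We next define the quantity with which the width will be compared. For $\lambda>\sum_j\gamma_ja_j$ let $\lambda_j=\lambda-\sum_{i>j}\gamma_ia_i$, and put

$$G_\Theta(\lambda)=\sum_{j=1}^r\frac1{2\gamma_j}\log\frac{\lambda_j}{\lambda_{j-1}},\qquad \Lambda_\alpha(\Theta)=\min_\lambda\Big\{\frac\lambda2+\alpha G_\Theta(\lambda)\Big\}. \tag{7}$$

A term with $\gamma_j=0$ is read as $a_j/2\lambda_j$. Gaussian integration shows that $G_\Theta(\lambda)=\Phi_\Theta[y^2/2\lambda]$ in dimension one. Set

$$t_j(\lambda)=\alpha\sum_{i\le j}\frac{a_i}{\lambda_{i-1}\lambda_i}. \tag{8}$$

The function minimized in (7) has derivative $(1-t_r(\lambda))/2$, and $t_r$ decreases from $\infty$ to $0$. So the minimizer $\lambda^*$ is the unique root of $t_r(\lambda)=1$.

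We need the control representation of [4, 6]. Split $[0,1]$ into $r$ consecutive intervals. Let $\gamma(t)=\gamma_j$ on the $j$-th interval, and let $\sigma(t)>0$ be a bounded function whose square has integral $a_j$ there. Then

$$\Phi_\Theta[f]=\sup_uE\Big[f(Y^u)-\frac12\int_0^1\gamma\sigma^2\|u\|^2dt\Big],\qquad Y^u=\int_0^1\sigma\,dB+\int_0^1\gamma\sigma^2u\,dt. \tag{9}$$

Here $B$ is a Brownian motion in any filtration, and $u$ is bounded and progressively measurable. For Lipschitz $f$ the supremum is attained with $\|u\|\le\operatorname{Lip}(f)$. By truncation and monotone convergence, (9) also holds for locally Lipschitz $f$ tending to $+\infty$ at infinity.

Since $h_S$ is $\sqrt D$-Lipschitz, using the optimal control of one problem in another gives

$$|\mathsf w_\Theta(S)-\mathsf w_{\Theta'}(S)|\le\|\sigma-\sigma'\|_{L^2}+\tfrac32\|\gamma\sigma^2-\gamma'\sigma'^2\|_{L^1}. \tag{10}$$

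In the same way, if $S'$ is an $\epsilon\sqrt D$-net of $S$, then

$$\mathsf w_\Theta(S')\ge\mathsf w_\Theta(S)-\epsilon\big(\|\sigma\|_{L^2}+\|\gamma\sigma^2\|_{L^1}\big). \tag{11}$$

### 3.3 Cascades and overlaps

Suppose $0<\gamma_1<\dots<\gamma_r<1$. The Ruelle cascade with these exponents is a random probability vector $(v_\omega)$ on the leaves $\omega\in\mathbb N^r$ of a tree of depth $r$. Write $\omega\wedge\omega'$ for the depth of the last common ancestor. Attach independent $\mathcal N(0,a_jI_D)$ vectors to the vertices of depth $j$, and let $Y(\omega)$ be their sum along the path to $\omega$. Call $f$ *admissible* if it is Lipschitz or equals $-\|y\|^2/2\kappa$ for some $\kappa>0$.

**Theorem 2.** *([5], [17, Chapters 2 and 4]) Let $f$ be admissible.*

*(i) The variable $\log\sum_\omega v_\omega e^{f(Y(\omega))}$ has mean $\Phi_\Theta[f]$. Its variance is bounded in terms of the exponents alone.*

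*(ii) Sample leaves $\omega^1,\omega^2,\dots$ with weights proportional to $v_\omega e^{f(Y(\omega))}$, and average over all randomness. The law of the array $(\omega^l\wedge\omega^{l'})$ does not depend on $f$, and $P(\omega^1\wedge\omega^2<j)=\gamma_j$. Given this array, the partial sums along the sampled paths follow the tilted chain, independently after the paths separate.*

Call a distribution function $\zeta$ on $[0,1]$ *regular* if it takes values $0<\gamma_1<\dots<\gamma_r<1$ on intervals $[t_{j-1},t_j)$, where $0=t_0<\dots<t_r=1$. Let $R^\zeta=(t_{\omega^l\wedge\omega^{l'}})_{l,l'}$ be the associated array. Regular functions are $L^1$-dense among distribution functions on $[0,1]$.

Now consider random Gibbs measures on finite subsets of $\mathbb S_N$. Brackets $\langle\cdot\rangle$ average over independent samples $w^1,w^2,\dots$, and $R_{ll'}=w^l\cdot w^{l'}/N$. To *perturb* the measure is to add to its exponent an independent centred Gaussian field $H_N$ with covariance

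$$N^{3/4}\sum_{p\ge1}4^{-p}\xi_p^2\,(w\cdot w'/N)^p.$$

By Jensen's inequality this changes the expected log-partition function by $O(N^{3/4})$. Let $E_\xi$ average over independent $\xi_p$ uniform on $[1,2]$.

**Theorem 3.** *([17, Theorem 3.2 and Sections 2.4–2.5]) Suppose the perturbed log-partition function has variance $O(N)$, uniformly in $\xi\in[0,3]^{\mathbb N}$. Let $\mathrm{err}_N(\xi)$ be a summably weighted total of the absolute errors in the Ghirlanda–Guerra identities for monomials. Then $E_\xi\,\mathrm{err}_N\to0$.*

*Moreover, any sequence $(N,\xi^N)$ with $\mathrm{err}_N(\xi^N)\to0$ has a subsequence along which $(R_{ll'})$ converges in law under $E\langle\cdot\rangle$. In the limit $R_{12}$ has a distribution function $\zeta$ on $[0,1]$. The limiting array is the limit in law of $R^{\zeta_i}$ for any regular $\zeta_i\to\zeta$.*

We say that such a subsequence *has limit $\zeta$*. The following standard continuity argument transfers computations from cascades to these limits.

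**Lemma 1.** *Consider a sequence of random probability measures on countable sets, with uniformly bounded random covariance kernels $K$. Given these, let $z$ be a centred Gaussian field with a fixed number of independent coordinates, each of covariance $K$. Let $f$ be admissible and $\psi$ bounded and continuous. If the array $(K(w^l,w^{l'}))_{l,l'\ge1}$ converges in law, then*

$$E\log\langle e^{f(z)}\rangle\qquad\text{and}\qquad E\,\frac{\big\langle\psi(z(w^1),\dots,z(w^J))\prod_{l\le J}e^{f(z(w^l))}\big\rangle}{\langle e^{f(z)}\rangle^J}$$

*converge, to limits that depend only on the limiting law. If $f=-\|y\|^2/2\kappa$, then $\psi$ may be a polynomial.*

*Proof.* The sequence $(z(w^l))_l$ converges in law. Each bracket is the $L^2$ limit, at a uniform rate, of empirical averages over disjoint groups of samples. Hence the brackets converge jointly in law. The bounds $\langle f\rangle\le\log\langle e^f\rangle\le\langle e^f\rangle$ keep the logarithm bounded in $L^2$, and the ratio is bounded by $\sup|\psi|$. So the expectations converge. For quadratic $f$, Chebyshev's association inequality gives

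$$\langle\|z\|^qe^{f(z)}\rangle/\langle e^{f(z)}\rangle\le\langle\|z\|^q\rangle\qquad(q>0), \tag{12}$$

which allows a polynomial $\psi$ to be truncated. □

## 4 Probabilistic analysis of the null-space conditions

For compact $S\subset\mathbb S_N$ let $e(S)=\min_{w\in S}\|Aw\|/N$. Write $z_i(w)=(Aw)_i/\sqrt N$. For finite $S$ and a temperature $\kappa\in(0,1)$, define

$$F_N(S)=\frac1NE\log\sum_{w\in S}\exp\Big(-\frac1{2\kappa}\sum_iz_i(w)^2\Big). \tag{13}$$

Comparing the sum with its largest term gives

$$-\frac{E\,e(S)^2}{2\kappa}\le F_N(S)\le\frac{\log|S|}N-\frac{E\,e(S)^2}{2\kappa}. \tag{14}$$

Adding a row $z$ lowers the log-partition function by an amount between $0$ and $\langle z^2\rangle/2\kappa$. The latter has mean $1/2\kappa$ and second moment at most $3/4\kappa^2$. We may therefore give $A$ a Poisson number of rows with mean $\alpha N+o(N)$, and perturb the measure, at a cost $o(1)$ in $F_N$.

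The variance hypothesis of Theorem 3 holds for these models. The rows and their number contribute $O(N)$, by the preceding bound and the Efron–Stein inequality. The perturbation contributes $O(N^{3/4})$, by the Gaussian Poincaré inequality. The cascade added in Section 4.2 contributes $O(1)$, by Theorem 2(i).

### 4.1 The cost of one measurement

For a distribution function $\zeta$ on $[0,1]$ set

$$c_\zeta(t)=\kappa+\int_t^1\zeta(s)\,ds,\qquad p_\zeta(t)=\int_0^t\frac{ds}{c_\zeta(s)^2},\qquad V(\zeta)=-\frac12\int_0^1\frac{dt}{c_\zeta(t)}. \tag{15}$$

These are Lipschitz in $\zeta\in L^1$, uniformly in $t$. We drop the subscript when it is clear. Since $(t/c-cp)'=\zeta\cdot(tp)'$, integration by parts gives

$$p(1)-\int tp(t)\,d\zeta(t)=\frac1\kappa-\kappa p(1). \tag{16}$$

**Lemma 2.** *Along a subsequence with limit $\zeta$, a new independent row $z$ satisfies $E\log\langle e^{-z^2/2\kappa}\rangle\to V(\zeta)$. For the perturbed Poisson version of (13), moreover, the array*

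$$Q_{ll'}=\frac1{\kappa^2N}\sum_iz_i(w^l)z_i(w^{l'})$$

*converges in law to $(\alpha p_\zeta(R_{ll'}))$, diagonal included, where $R$ is the limiting overlap array.*

*Proof.* First take a cascade with regular $\zeta$, variances $\delta_j=t_j-t_{j-1}$ and $f(y)=-y^2/2\kappa$. Write $c_j=c(t_j)$. In (5), $f_j(y)$ equals $-y^2/2c_j$ plus a constant, and step $j$ adds $-(2\gamma_j)^{-1}\log(c_{j-1}/c_j)$ to the constant. These terms sum to $V(\zeta)$. A new row has covariance $R$, so Theorem 2(i), Theorem 3 and Lemma 1 give the first claim.

In the tilted chain, $y_j$ given $y_{j-1}$ is Gaussian with mean $y_{j-1}c_j/c_{j-1}$ and variance $\delta_jc_j/c_{j-1}$. Thus $y_j/c_j$ has independent centred increments of variance $\delta_j/(c_{j-1}c_j)=p(t_j)-p(t_{j-1})$. The endpoints of two paths that separate at depth $j$ therefore have covariance $\kappa^2p(t_j)$. With several coordinates, the chains are independent because $f$ is a sum.

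Now expand $E\langle\prod_{i=1}^qQ_{l_il_i'}\rangle$ as a sum over $q$ row indices. By (12), terms with a repeated index contribute $O(1/N)$. For $\pi$ Poisson with mean $\bar M$ we have $E[\pi(\pi-1)\cdots(\pi-q+1)g(\pi)]=\bar M^qEg(\pi+q)$. So the remaining terms equal $(\alpha+o(1))^q\kappa^{-2q}$ times the second expression in Lemma 1, with $q$ new rows and $\psi=\prod_iz_i(w^{l_i})z_i(w^{l_i'})$.

By Lemma 1, Theorem 2(ii) and the cascade computation, the limit is $E\prod_i\alpha p_\zeta(R_{l_il_i'})$. The limiting array is bounded, so convergence of moments implies convergence in law. □

The next lemma makes our upper and lower bounds meet. It says that $V$ is concave as a function of the quantile function. Up to a constant and a shifted endpoint, $-V$ is the Crisanti–Sommers entropy, whose convex duality is studied in [2, 9]. We give a direct proof.

**Lemma 3.** *If $\zeta,\zeta'$ have quantile functions $q,q'$, then*

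$$V(\zeta')+\frac12\int_0^1q'(u)\,p_\zeta(q(u))\,du\le V(\zeta)+\frac12\int tp_\zeta(t)\,d\zeta(t). \tag{17}$$

*Proof.* By approximation, assume that $q$ and $q'$ are constant on the cells of a partition $0=u_0<\dots<u_{r+1}=1$. Move along the segment from $q$ to $q'$, with dots denoting derivatives. Since $c(t)=\kappa+1-\int\max(t,q(u))\,du$, the initial derivative of $V$ is $-\frac12\int(q'-q)\,p_\zeta(q)\,du$. It remains to prove concavity along the segment.

Let $q_0\le\dots\le q_r$ be the values of the current quantile function, and let $q_{r+1}=1$. The numbers $c_j=c(q_j)=\kappa+\sum_{i>j}u_i(q_i-q_{i-1})$ are affine along the segment. With $b_j=1/u_j-1/u_{j+1}>0$ for $1\le j\le r$,

$$-2V=\frac{q_0}{c_0}+\frac{\log c_0}{u_1}-\sum_jb_j\log c_j-\log\kappa,\qquad q_0=1+\kappa-\frac{c_0}{u_1}+\sum_jb_jc_j.$$

Put $x_j=\dot c_j/c_j$. Differentiate the first identity twice, using the second to eliminate $\dot q_0$:

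$$-2\ddot V=\sum_jb_j\Big(x_j-\frac{c_j}{c_0}x_0\Big)^2+x_0^2\Big(\frac1{u_1}-\sum_jb_j\frac{c_j^2}{c_0^2}+\frac{2q_0}{c_0}\Big).$$

This is nonnegative because $c_j\le c_0$ and $\sum_jb_j=1/u_1-1$. □

### 4.2 Lower-bounding $e(S)$

Let $S_N\subset\mathbb S_N$ be compact. Suppose that for some profile $\Theta$ and some $\eta>0$,

$$\limsup_N\mathsf w_\Theta(S_N)<\Lambda_\alpha(\Theta)-\eta. \tag{18}$$

We show that $e(S_N)>0$ with overwhelming probability. Raising the exponents slightly preserves (18), by (10) and the monotonicity of $\Lambda_\alpha$ in the exponents. So assume $0<\gamma_1<\dots<\gamma_r$.

*Step 1: choice of parameters.* Take $\lambda$ slightly above $\lambda^*$, let $t_j=t_j(\lambda)$, and set

$$\rho=t_r<1,\qquad\kappa=(1-\rho)^2,\qquad\chi=\kappa+1-\rho,\qquad b=\chi\lambda/\alpha.$$

As $\lambda\downarrow\lambda^*$ we have $\kappa\to0$ and $b=O(\sqrt\kappa)$. Fix $\lambda$ so that

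$$b\gamma_r<1,\qquad\kappa<1/4,\qquad-\eta/b+1+\log(3/\kappa)<-2. \tag{19}$$

Let $\zeta=b\gamma_j$ on $[t_{j-1},t_j)$ and $\zeta=1$ on $[\rho,1]$. From (8) and (15),

$$c(t_j)=b\alpha/\lambda_j,\qquad\alpha p(t_j)=b^{-2}\sum_{i\le j}a_i.$$

In the cascade of $\Theta^b$ in $\mathbb R^N$, the coordinates of $Y$ therefore have covariance $\alpha p(t_{\omega\wedge\omega'})$, and $t_{\omega^1\wedge\omega^2}$ has distribution function $\zeta$.

*Step 2: interpolation.* Let $S'$ be a $\kappa\sqrt N$-net of $S_N$ with $|S'|\le(3/\kappa)^N$. For $\theta\in[0,1]$ let $\pi_\theta$ be Poisson with mean $\theta\alpha N$, and put

$$\varphi(\theta)=\frac1NE\log\sum_{\omega}\sum_{w\in S'}v_\omega\exp\Big(-\sum_{i\le\pi_\theta}\frac{z_i(w)^2}{2\kappa}+\sqrt{1-\theta}\,w\cdot Y(\omega)+H_N(w)\Big).$$

Then $\varphi(1)=F_N(S')+o(1)$. By Theorem 2(i), $\varphi(0)\le\mathsf w_\Theta(S_N)/b+\log(3/\kappa)+o(1)$. Differentiation of the Poisson weights and Gaussian integration by parts give

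$$\varphi'(\theta)=\alpha E\log\langle e^{-z^2/2\kappa}\rangle-\frac\alpha2p(\rho)+\frac\alpha2E\langle R_{12}\,p(t_{\omega^1\wedge\omega^2})\rangle. \tag{20}$$

This is bounded uniformly in $N,\theta,\xi$.

Fix $\theta$ and consider a subsequence with limit $\zeta'$. By Lemma 2, the first term of (20) tends to $\alpha V(\zeta')$. Theorem 2(ii), applied given the rows and $H_N$, shows that $t_{\omega^1\wedge\omega^2}$ still has distribution function $\zeta$. The expectation of a product with given marginals is largest under the monotone coupling. So the last term has upper limit at most $\frac\alpha2\int q'\,p(q)\,du$, where $q,q'$ are the quantile functions of $\zeta,\zeta'$. Lemma 3 now gives

$$\limsup\varphi'(\theta)\le U:=\alpha V(\zeta)-\frac\alpha2\Big(p(\rho)-\int tp\,d\zeta\Big).$$

By Theorem 3, the same bound holds along every sequence with $\mathrm{err}_N\to0$. Since $E_\xi\,\mathrm{err}_N\to0$ and $\varphi'$ is bounded, $\limsup_NE_\xi\varphi'(\theta)\le U$. Fatou's lemma yields

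$$\limsup_NF_N(S')\le\frac1b\limsup_N\mathsf w_\Theta(S_N)+\log\frac3\kappa+U. \tag{21}$$

*Step 3: evaluation.* We have $p(1)-p(\rho)=1/\kappa-1/\chi$ and $\kappa p(1)\le\kappa/\chi^2+1\le2$. Hence (16) gives $p(\rho)-\int tp\,d\zeta\ge1/\chi-2$. Also $V(\zeta)\le-\frac12\int_0^\rho dt/c=-G_\Theta(\lambda)/b$. Since $\alpha/\chi=\lambda/b$,

$$U\le-\frac1b\Big(\alpha G_\Theta(\lambda)+\frac\lambda2\Big)+1\le-\frac{\Lambda_\alpha(\Theta)}b+1.$$

By (18), (19) and (21), $F_N(S')\le-2$ for large $N$. Then (14) gives $E\,e(S')^2\ge4\kappa$. The function $e(S')$ is $N^{-1/2}$-Lipschitz in $A$, so $e(S')\ge\sqrt\kappa$ with overwhelming probability. When also $\|A\|\le2\sqrt N$,

$$e(S_N)\ge\sqrt\kappa-2\kappa>0. \tag{22}$$

### 4.3 Upper-bounding $e(S)$

Fix $\kappa\in(0,1)$. For regular $\zeta$, let $\Theta(\zeta)$ be the profile with exponents $\gamma_j$ and variances $\alpha(p(t_j)-p(t_{j-1}))$. In (9) it corresponds to $\gamma=\zeta$ and $\sigma=\sqrt\alpha/c_\zeta$. The choice $\lambda=\alpha/\kappa$ gives $\lambda_j=\alpha/c(t_j)$ and $t_r(\lambda)=1$, so it is the minimizer in (7). Therefore

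$$\Lambda_\alpha(\Theta(\zeta))=\frac\alpha{2\kappa}-\alpha V(\zeta). \tag{23}$$

**Lemma 4.** *For finite $\Sigma\subset\mathbb S_D$, as $N\to\infty$ through multiples of $D$,*

$$\liminf_NF_N(\Sigma^{N/D})\ge\inf_{\zeta\ \mathrm{regular}}\big\{\mathsf w_{\Theta(\zeta)}(\Sigma)-\Lambda_\alpha(\Theta(\zeta))\big\}.$$

*Proof.* Let $\Psi_N(\bar M)$ be the expected perturbed log-partition function on $\Sigma^{N/D}$, with a Poisson number of rows of mean $\bar M$. Put $\bar M=\alpha(N+D)$ and

$$\Delta_N^{\rm row}=\Psi_N(\bar M)-\Psi_N(\alpha N),\qquad\Delta_N^{\rm col}=\Psi_{N+D}(\bar M)-\Psi_N(\bar M).$$

By telescoping, $D\liminf F_N\ge\ell:=\liminf E_\xi(\Delta_N^{\rm row}+\Delta_N^{\rm col})$. Brackets below refer to the system defining $\Psi_N(\bar M)$. All error terms are uniform in $\xi$.

*Step 1: adding rows.* The derivative $\Psi_N'$ is the expected effect of one new row. Given the number of rows, this effect lies in $[-1/2\kappa,0]$. Poisson laws with means in $[\alpha N,\bar M]$ are within $o(1)$ of one another in total variation. Hence

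$$\Delta_N^{\rm row}=\alpha D\,E\log\langle e^{-z^2/2\kappa}\rangle+o(1). \tag{24}$$

*Step 2: adding columns.* Write a configuration as $(w,w')$ with $w'\in\Sigma$, and the matrix as $(A,A')$. The covariances of $H_{N+D}(w,w')$ and $H_N(w)$ differ by $O(N^{-1/4})$. Gaussian interpolation lets us replace the first field by the second at cost $o(1)$. Next,

$$-\frac{\|Aw+A'w'\|^2}{2\kappa(N+D)}\ge-\frac{\|Aw\|^2}{2\kappa N}+y(w)\cdot w'-\frac{D\|A'\|^2}{2\kappa N},\qquad y(w)=-\frac{A'^TAw}{\kappa(N+D)}.$$

Since $D$ is fixed, $E\|A'\|^2/N\to\alpha$. Keeping only the best $w'$ for each $w$ gives

$$\Delta_N^{\rm col}\ge E\log\langle e^{h_\Sigma(y(w))}\rangle-\frac{\alpha D}{2\kappa}-o(1). \tag{25}$$

Given $A$, the field $y$ is Gaussian, with independent coordinates of covariance $(N/(N+D))^2Q$. By Jensen's inequality, the logarithm in (25) has nonnegative expectation over $A'$. So (25) remains true if we set $y=0$ on the event $\|A\|>2\sqrt N$. This event has vanishing probability, and the covariance is now bounded by $4/\kappa^2$.

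*Step 3: the limit.* By (24) and (25), both increments are bounded below uniformly. As $E_\xi\,\mathrm{err}_N\to0$, we can choose a subsequence $(N,\xi^N)$ that has a limit $\zeta$ and along which their sum is at most $\ell+o(1)$.

Take regular $\zeta_i\to\zeta$. By Lemma 2, (24) tends to $\alpha D\lim_iV(\zeta_i)$. By Lemmas 1 and 2 and Theorem 2(i), the first term on the right of (25) tends to $D\lim_i\mathsf w_{\Theta(\zeta_i)}(\Sigma)$. Now apply (23). □

The results of Sections 4.2 and 4.3 combine as follows.

**Theorem 4.** *(Two-sided escape through a mesh) Let $M/N\to\alpha\in(0,1)$.*

*(a) If $S_N\subset\mathbb S_N$ are compact and $\limsup_N\mathsf w_\Theta(S_N)<\Lambda_\alpha(\Theta)$ for some profile, then $\ker A$ misses $S_N$ with overwhelming probability.*

*(b) If $S_L\subset\mathbb S_{D_L}$ are compact and $\liminf_L\mathsf w_\Theta(S_L)\ge\Lambda_\alpha(\Theta)$ for every profile, then for every $\epsilon>0$ there is an $L$ such that $\limsup_NE\,e(S_L^{N/D_L})^2<\epsilon$, along multiples of $D_L$.*

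*Proof.* Part (a) is (22). For (b), fix $\kappa$. The regular $\zeta$ form a totally bounded subset of $L^1$. By (10) and (23), the functions $\zeta\mapsto\mathsf w_{\Theta(\zeta)}(S_L)-\Lambda_\alpha(\Theta(\zeta))$ are Lipschitz uniformly in $L$. For large $L$ their infimum is therefore at least $-1$.

Let $\Sigma$ be a $\kappa\sqrt{D_L}$-net of $S_L$ of size at most $(3/\kappa)^{D_L}$. Both norms in (11) are at most $1/\kappa$, so the infimum for $\Sigma$ is at least $-3$. Lemma 4 and (14) give

$$\limsup_NE\,e(S_L^{N/D_L})^2\le2\kappa\big(3+\log(3/\kappa)\big).$$

This is less than $\epsilon$ for small $\kappa$. □

### 4.4 Strong threshold

#### 4.4.1 Computing $\mathsf w_\Theta(S_s)$

For $\mu>0$, $\nu\ge0$ and $y\in\mathbb R^d$, let

$$f^\pm(y)=\max_{W\in\mathbb R^d}\Big\{y\cdot W\pm\nu\|W\|-\frac\mu2\|W\|^2\Big\}=\frac{(\|y\|\pm\nu)_+^2}{2\mu}.$$

Define

$$I_s(\Theta,\beta)=\inf_{\mu>0,\ \nu,\tau\ge0}\Big\{\Phi_\Theta\big[\max(f^+-\tau,\,f^-)\big]+\beta\tau+\frac{d\mu}2\Big\}. \tag{26}$$

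**Lemma 5.** *For every profile and every $\beta\in(0,1)$, $\mathsf w_\Theta(S_s(n,\lfloor\beta n\rfloor))\to I_s(\Theta,\beta)/d$. The infimum in (26) is attained.*

*Proof.* Write $S=S_s(n,\lfloor\beta n\rfloor)$.

*Step 1: upper bound.* Let $w\in S$, with $g_T(w)\ge0$ and $|T|\le\beta n$. For $y$ with blocks $Y_i$,

$$\begin{aligned}y\cdot w&\le y\cdot w+\nu g_T(w)+\frac\mu2(dn-\|w\|^2)+\tau(\beta n-|T|)\\&\le\sum_i\max(f^+-\tau,f^-)(Y_i)+n\Big(\beta\tau+\frac{d\mu}2\Big).\end{aligned}$$

Monotonicity and additivity give $\Phi_\Theta[h_S]\le nI_s$.

*Step 2: a one-block problem.* A *strategy* consists of a control $u$ as in (9) in dimension $d$, together with a square-integrable $W\in\mathbb R^d$ and a label $s\in\{0,1\}$, both measurable at time 1. Extra randomness at time 0 is allowed. Its value is

$$E\Big[W\cdot Y^u-\frac12\int\gamma\sigma^2\|u\|^2\Big].$$

Let $J(x_1,x_2,x_3)$ be the supremum of the values subject to

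$$E\|W\|^2\le x_1,\qquad E(2s-1)\|W\|\ge x_2,\qquad Es\le x_3.$$

Mixing strategies by a coin tossed at time 0 shows that $J$ is concave. The inequality $W\cdot u-\|u\|^2/2\le\|W\|^2/2$ shows that $J<\infty$. The constraints at $(d,0,\beta)$ hold strictly if $Es=\beta/2$ and $W$ is $s$ times a unit vector.

So $J$ is finite and continuous near $(d,0,\beta)$, and has a supergradient $(\mu/2,-\nu,\tau)$ there. By monotonicity, $\mu,\nu,\tau\ge0$. With $J_0=J(d,0,\beta)$, every strategy satisfies

$$E\Big[W\cdot Y^u+\nu(2s-1)\|W\|-\frac\mu2\|W\|^2-\tau s-\frac12\int\gamma\sigma^2\|u\|^2\Big]+\beta\tau+\frac{d\mu}2\le J_0. \tag{27}$$

Taking $u=0$, $s=1$ and $W$ a large multiple of $Y^0$ shows that $\mu>0$. Maximize (27) over $(W,s)$ pointwise, and then over $u$ using (9). The expression in (26) at these multipliers is thus at most $J_0$.

*Step 3: lower bound.* By continuity of $J$, there is a strategy of value at least $J_0-\epsilon$ that satisfies the constraints at $(d,0,\beta)$ strictly. Take $n$ independent copies, and put $w=(W_1,\dots,W_n)$ and $T=\{i:s_i=1\}$. With probability tending to one, $\|w\|\le\sqrt N$, $|T|\le\beta n$ and $g_T(w)>0$.

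Since $S=-S$, we have $h_S\ge0$. On the event just described, $w$ is a point of $S$ multiplied by a number in $(0,1]$, so $h_S(Y^u)\ge w\cdot Y^u$. Formula (9) and the law of large numbers in $L^1$ give $\liminf\Phi_\Theta[h_S]/n\ge J_0-\epsilon$. Together with Steps 1 and 2, this proves both claims. □

#### 4.4.2 From almost null vectors to failure

Suppose that $0<\beta'<\beta$ and $I_s(\Theta,\beta')\ge d\Lambda_\alpha(\Theta)$ for every profile. The constants $c,C$ below depend only on $\alpha$ and $d$.

By Lemma 5, Theorem 4(b) applies to $S_L=S_s(L,\lfloor\beta'L\rfloor)$. Use it on the first $L\lfloor n/L\rfloor$ blocks, and fill the remaining blocks with zeros. The function (3) is additive over groups of blocks. For any $\epsilon>0$ we thus obtain a vector $\tilde w$ and a set $T$ with

$$(1-o(1))\sqrt N\le\|\tilde w\|\le\sqrt N,\qquad|T|\le\beta'n,\qquad g_T(\tilde w)\ge0,$$

such that $\|A\tilde w\|\le\epsilon N$ with probability at least $3/4$ for large $n$.

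Let $w$ be the projection of $\tilde w$ on $\ker A$. By the singular value bound and Kashin's theorem, for small $\epsilon$ we have, with probability at least $1/2$,

$$\|w-\tilde w\|\le C\epsilon\sqrt N,\qquad g_T(w)\ge-C\epsilon n,\qquad\sum_i\|W_i\|\ge cn.$$

Enlarge $T$ uniformly at random to a set $T'$ of size $k$. Each outside block is added with probability $\theta\ge\beta-\beta'-o(1)$. If $\epsilon$ is small compared with $\beta-\beta'$, then on the above event

$$E_{T'}\,g_{T'}(w)=(1-\theta)g_T(w)+\theta\sum_i\|W_i\|\ge c'n \tag{28}$$

for some $c'>0$. Now put

$$\Gamma_T=\max\{g_T(w):w\in\ker A,\ \|w\|\le\sqrt N\}\ge0,\qquad\Gamma=\max_{|T|=k}\Gamma_T.$$

By (28), $E\Gamma\ge c'n/2$. Write $\ker A$ as the image of a fixed subspace under a uniform $O\in SO(N)$. Then $\Gamma$ is $\sqrt{nN}$-Lipschitz in $O$, so $\Gamma>0$ with overwhelming probability. On that event strong recovery fails.

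We have arrived at the main result.

**Theorem 5.** *(Exact strong threshold) Fix $d\ge1$. Let $A$ be a $dm\times dn$ matrix whose null-space is uniformly distributed in the Grassmannian, and let $m/n\to\alpha\in(0,1)$ and $k/n\to\beta\in(0,1)$. With $I_s$ as in (26) and $\Lambda_\alpha$ as in (7), set*

$$\boxed{\ \beta_s(\alpha,d)=\sup\big\{\beta'\in(0,1):\ I_s(\Theta,\beta')<d\,\Lambda_\alpha(\Theta)\ \text{for some profile }\Theta\big\}.\ }$$

*(a) If $\beta<\beta_s(\alpha,d)$, then with overwhelming probability (2) recovers every $k$-block-sparse vector.*

*(b) If $\beta>\beta_s(\alpha,d)$, then with overwhelming probability (2) fails to recover some $k$-block-sparse vector.*

*Proof.* For (a), choose $\beta'>\beta$ in the displayed set. For large $n$ we have $S_s(n,k)\subset S_s(n,\lfloor\beta'n\rfloor)$. Apply Lemma 5, Theorem 4(a) and Theorem 1. For (b), apply Section 4.4.2 with any $\beta'\in(\beta_s,\beta)$. □

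**Remark.** For $d=1$, strong recovery is equivalent to central $k$-neighborliness of the projected cross-polytope [11]. So $\beta_s(\alpha,1)$ is also the exact neighborliness threshold of a randomly projected cross-polytope.

### 4.5 Sectional threshold

When the support is fixed, the choice between $f^+$ and $f^-$ is made before the Gaussian field is seen. Accordingly, define

$$I_{sec}(\Theta,\beta)=\inf_{\mu>0,\ \nu\ge0}\Big\{\beta\,\Phi_\Theta[f^+]+(1-\beta)\,\Phi_\Theta[f^-]+\frac{d\mu}2\Big\}. \tag{29}$$

**Lemma 6.** *For every profile and every $\beta\in(0,1)$, $\mathsf w_\Theta(S_{sec}(n,\lfloor\beta n\rfloor))\to I_{sec}(\Theta,\beta)/d$. The infimum in (29) is attained.*

*Proof.* We modify the three steps of Lemma 5. In Step 1, the set $T$ is fixed and $\tau=0$. The blocks in $T$ contribute $f^+$ and the others contribute $f^-\le f^+$. This gives the upper bound.

In Step 2, require $s$ to be measurable at time 0. Concavity, strict feasibility and (27) are unaffected. Take $Es=\beta$, and optimize $(u,W)$ separately on $\{s=1\}$ and $\{s=0\}$. The expression in (29) is then at most $J_0$.

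In Step 3, the set $T$ is now known at time 0. Enlarge it to size $\lfloor\beta n\rfloor$, or use any set of that size if $T$ is too large. Apply (9) conditionally on time 0. Since $\Phi_\Theta$ is invariant under permutations of the blocks, the lower bound follows as before. □

**Theorem 6.** *(Exact sectional threshold) In the setting of Theorem 5, let*

$$\beta_{sec}(\alpha,d)=\sup\big\{\beta'\in(0,1):\ I_{sec}(\Theta,\beta')<d\,\Lambda_\alpha(\Theta)\ \text{for some profile }\Theta\big\}.$$

*With overwhelming probability, sectional recovery holds if $\beta<\beta_{sec}(\alpha,d)$ and fails if $\beta>\beta_{sec}(\alpha,d)$.*

*Proof.* Success follows from Lemma 6 and Theorem 4(a). For failure, repeat Section 4.4.2 with $S_L=S_{sec}(L,\lfloor\beta'L\rfloor)$. Now $T$ is deterministic, so $T'$ is independent of $A$. Permutation invariance and (28) give $E\Gamma_{[k]}=E\Gamma_{T'}\ge c'n/2$. Concentration of $\Gamma_{[k]}$ finishes the proof. □

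## 5 Fixed profiles and the earlier bounds

A single profile certifies recovery up to

$$\beta_s[\Theta]=\sup\{\beta:I_s(\Theta,\beta)<d\Lambda_\alpha(\Theta)\},$$

with $\sup\emptyset=0$. Define $\beta_{sec}[\Theta]$ likewise. Let $\Theta_\gamma$ be the one-level profile with exponent $\gamma$ and variance 1.

For $\gamma=0$ we have $\Lambda_\alpha=\sqrt\alpha$, and Theorem 4(a) is Gordon's criterion. Optimizing over $\mu$ and $\tau$ turns it into

$$\min_{\nu\ge0}E\big[s(\|Z\|+\nu)^2+(1-s)(\|Z\|-\nu)_+^2\big]<\alpha d,$$

where $s\in\{0,1\}$ has mean $\beta$. In the strong case $s$ indicates the largest values of $\|Z\|$. In the sectional case it is independent of $Z$. These are the conditions of [20, Theorems 3 and 4], whose equations for $\hat\theta$ express stationarity in $\nu$. Thus the bounds of [20] are $\beta_s[\Theta_0]$ and $\beta_{sec}[\Theta_0]$, and both are positive. The lifted bounds of [22], for $d=1$, come from the profiles $\Theta_\gamma$, with $\gamma$ the parameter $c_3^{(s)}$ there.

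Three observations apply to both thresholds.

1. The function $I(\Theta,\cdot)$ is nondecreasing, being a limit of widths of nested sets. It is also finite and concave, hence continuous, on $(0,1)$. Both thresholds are at most $\alpha$, since recovery is impossible when $k>m$. To improve strictly on a profile it therefore suffices to prove the following: *if $I(\Theta,\beta)\le d\Lambda_\alpha(\Theta)$, then $I(\Theta',\beta)<d\Lambda_\alpha(\Theta')$ for some $\Theta'$.*
2. Comparison with quadratics shows that the expressions in (26) and (29) are finite exactly when $\mu>\sum_j\gamma_ja_j$. This condition is open, so we may differentiate under the integrals at the optimal multipliers. The derivative of $\Phi_\Theta[f]$ in a parameter of $f$ is $E\,\partial f(Y)$, where $Y$ is the endpoint of the tilted chain.
3. If $I(\Theta,\beta)\le d\Lambda_\alpha(\Theta)$, then the optimal $\nu$ is positive. Otherwise $I\ge d(\mu/2+G_\Theta(\mu))>d\Lambda_\alpha(\Theta)$, because $\alpha<1$.

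### 5.1 Fixed profiles – strong threshold

**Corollary 1.** *For all $d\ge1$ and $\alpha\in(0,1)$, every profile satisfies $\beta_s[\Theta]<\beta_s(\alpha,d)$. Moreover, $\sup_{\gamma\ge0}\beta_s[\Theta_\gamma]<\beta_s(\alpha,d)$.*

*Proof.* Suppose $I_s(\Theta,\beta)\le d\Lambda_\alpha(\Theta)$. Fix optimal multipliers and let $f=\max(f^+-\tau,f^-)$. Since $\partial_\mu f=-\|\nabla f\|^2/2$ almost everywhere, stationarity in $\mu$ gives $E\|\nabla f(Y)\|^2=d$.

The difference $f^+-f^-$ increases strictly with $\|y\|$, from $\nu^2/2\mu$ to infinity. We must have $\tau>\nu^2/2\mu$, since otherwise the right derivative of the expression (26) in $\tau$ would be $\beta-1<0$. Hence $\|\nabla f\|$ jumps across a sphere of positive radius.

Split the last level of $\Theta$ into $(\gamma_r,a_r-\delta)$ and $(\gamma_r+\epsilon,\delta)$. At $\epsilon=0$ nothing changes. Run the last step of the tilted chain in continuous time, and let $Y_t$ be its position when variance $t$ remains. Differentiating (5) and applying Itô's formula gives, at $\epsilon=0$,

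$$\partial_\epsilon\Phi[f]=\frac12\int_0^\delta E\big\|E[\nabla f(Y)\mid Y_t]\big\|^2dt=\frac{d\delta}2-\frac12\int_0^\delta E\operatorname{Var}(\nabla f(Y)\mid Y_t)\,dt,$$

where Var is the sum of the coordinate variances.

For small $t$, the density of $Y_t$ is bounded below on compact sets, uniformly in $t$. So $Y_t$ lies within $\sqrt t$ of the sphere with probability at least $c\sqrt t$. Given such a position, the density of $Y$ is at least a constant times that of $\mathcal N(Y_t,tI)$, because $f\ge0$ and the normalizing factor is locally bounded. Thus $Y$ lands within $3\sqrt t$ of $Y_t$ on each side of the sphere with probability bounded below, and the conditional variance is at least a positive constant. Consequently

$$\partial_\epsilon\Phi[f]\le d\delta/2-c\delta^{3/2}. \tag{30}$$

On the other side, write $G_\Theta(\lambda)=\frac12\int_0^adt/\lambda(t)$, where $a=\sum_ja_j$ and $\lambda(t)$ interpolates linearly the values $\lambda_j$ at $t=\sum_{i>j}a_i$. The change of profile lowers $\lambda(t)$ by $\epsilon\min(t,\delta)$. At the minimizer $\lambda^*$ we have $\alpha\int_0^adt/\lambda(t)^2=1$. By the envelope theorem,

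$$\partial_\epsilon\Lambda_\alpha=\frac\alpha2\int_0^a\frac{\min(t,\delta)}{\lambda(t)^2}\,dt\ge\frac\delta2-C\delta^2. \tag{31}$$

For small $\delta$ and then small $\epsilon$, (30) and (31) give a profile with $I_s<d\Lambda_\alpha$. This proves the first claim.

For the second claim we show that large $\gamma$ certify nothing. Fix $\beta_0=\beta_s[\Theta_0]/2$ and let $S=S_s(n,\lfloor\beta_0n\rfloor)$. The cone over $S$ contains every vector whose first $\lfloor\beta_0n\rfloor$ blocks have norm at least 1 and whose other blocks have norm at most $\beta_0/2$. So $S$ occupies a fraction at least $e^{-CN}$ of the sphere.

The set $\{tw:w\in S,\ \gamma\le t\le\gamma+1\}$ therefore has volume at least $e^{-CN}\gamma^{N-1}$. On it, $\gamma h_S(y)-\|y\|^2/2\ge(\gamma^2-1)N/2$. Lemma 5, and the choice $\lambda=\gamma+1/\gamma$ in (7), give

$$\frac\gamma dI_s(\Theta_\gamma,\beta_0)\ge\frac{\gamma^2}2+\log\gamma-C,\qquad\gamma\Lambda_\alpha(\Theta_\gamma)\le\frac{\gamma^2+1}2+\frac\alpha2\log(1+\gamma^2).$$

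Since $\alpha<1$, we get $\beta_s[\Theta_\gamma]\le\beta_0$ for all large $\gamma$. By compactness, (10) and continuity, some finite $\gamma$ satisfies $I_s(\Theta_\gamma,\beta)\le d\Lambda_\alpha(\Theta_\gamma)$ at $\beta=\sup_{\gamma'}\beta_s[\Theta_{\gamma'}]$. The first part of the proof applies to this pair. □

### 5.2 Fixed profiles – sectional threshold

**Corollary 2.** *For all $d\ge1$ and $\alpha\in(0,1)$, $\beta_{sec}[\Theta_0]<\beta_{sec}(\alpha,d)$.*

*Proof.* Suppose $I_{sec}(\Theta_0,\beta)\le d\Lambda_\alpha(\Theta_0)$, and fix optimal multipliers. Stationarity in $\mu$ gives

$$\beta E\|\nabla f^+(Z)\|^2+(1-\beta)E\|\nabla f^-(Z)\|^2=d.$$

At $\gamma=0$ we have $\partial_\gamma\Phi_{\Theta_\gamma}[f^\pm]=\frac12\operatorname{Var}f^\pm(Z)$. The functions $f^\pm$ are even, and they are not quadratic polynomials because $\nu>0$. Their Hermite expansions therefore give $\operatorname{Var}f^\pm<\frac12E\|\nabla f^\pm\|^2$. So the expression in (29) has derivative less than $d/4$ at $\gamma=0$.

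The equality in (31), with $\delta=a=1$ and $\lambda(t)=\sqrt\alpha$, gives $\partial_\gamma\Lambda_\alpha=1/4$. Hence $I_{sec}(\Theta_\gamma,\beta)<d\Lambda_\alpha(\Theta_\gamma)$ for small $\gamma>0$. □

## 6 Discussion

Theorems 5 and 6 show that strong and sectional recovery by $\ell_2/\ell_1$-optimization undergo sharp transitions, and they locate these transitions for every block-length. With the weak threshold of [20, 21], all three thresholds considered in [20] are now determined.

The formulas are variational and not in closed form. Every profile gives a rigorous lower bound, and the supremum of these bounds is the threshold. By Corollary 1, in the strong case no single finite profile attains it. We have not evaluated the formulas numerically, so we make no claim about the size of the gaps in Section 5. For $d=1$ the exact threshold is necessarily at least Donoho's face-counting bound [11], but we have not studied whether that inequality is strict.

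The proof uses the uniform distribution of the null-space throughout. Whether the same thresholds hold for other ensembles, such as Bernoulli matrices, is not addressed here. Theorem 4 does not involve the block structure, and it may be useful for other non-convex recovery conditions that are preserved under taking products.

## References

[1] M. Aizenman, R. Sims, S. Starr. Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B* 68, 2003.

[2] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat. Free energy of the Hopfield model. arXiv:2611.03306.

[3] D. Amelunxen, M. Lotz, M. McCoy, J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3, 2014.

[4] A. Auffinger, W.-K. Chen. The Parisi formula has a unique minimizer. *Comm. Math. Phys.* 335, 2015.

[5] E. Bolthausen, A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. *Comm. Math. Phys.* 197, 1998.

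[6] M. Boué, P. Dupuis. A variational representation for certain functionals of Brownian motion. *Ann. Probab.* 26, 1998.

[7] E. Candès, T. Tao. Decoding by linear programming. *IEEE Trans. Inform. Theory* 51, 2005.

[8] H.-B. Chen, V. Issa, J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.

[9] H.-B. Chen, J.-C. Mourrat. Free energy of non-convex multi-species spherical spin glasses. arXiv:2609.32710.

[10] H.-B. Chen, J.-C. Mourrat. On Hamilton–Jacobi equations and perceptron models. arXiv:2611.20870.

[11] D. Donoho. High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension. *Discrete Comput. Geom.* 35, 2006.

[12] S. Franz, M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111, 2003.

[13] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* 1317, 1988.

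[14] F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233, 2003.

[15] B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* 41, 1977.

[16] OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, 2026.

[17] D. Panchenko. *The Sherrington–Kirkpatrick Model.* Springer, 2013.

[18] D. Panchenko. Free energy in the mixed $p$-spin models with vector spins. *Ann. Probab.* 46, 2018.

[19] M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61, 2008.

[20] M. Stojnic. Block-length dependent thresholds in block-sparse compressed sensing. arXiv:0907.3679.

[21] M. Stojnic. Optimality of $\ell_2/\ell_1$-optimization block-length dependent thresholds. arXiv:1304.0001.

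[22] M. Stojnic. Lifting $\ell_1$-optimization strong and sectional thresholds. arXiv:1306.3770.

[23] M. Stojnic. Upper-bounding $\ell_1$-optimization sectional thresholds. arXiv:1306.3778.

[24] M. Stojnic. Fully lifted random duality theory. arXiv:2312.00070.

[25] M. Stojnic, F. Parvaresh, B. Hassibi. On the reconstruction of block-sparse signals with an optimal number of measurements. arXiv:0804.0041.

[26] M. Talagrand. *Mean Field Models for Spin Glasses, Volume I.* Springer, 2011.

[27] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
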